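\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\red}{\leq_{BSS}}
\newcommand{\nred}{\not\leq_{BSS}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Reducibility Among Sets of Algebraic Numbers]
{Reducibility Among Sets of Algebraic Numbers in the Blum-Shub-Smale Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_S$ be the set of real algebraic numbers whose degrees lie in $S$.
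We give a necessary and sufficient condition, valid for all $S$ and $T$,
for $\A_S$ to be decidable by a Blum-Shub-Smale machine with oracle
$\A_T$. The condition is Galois-theoretic, and it applies more generally
to all sets of algebraic numbers in which membership depends only on the
field generated. Every such reduction can be carried out with a fixed
number of nonadaptive queries. Calvert, Kramer, and Miller found a
numerical necessary condition for reducibility and left its converse
open. We show that the converse is false, and that it holds for a given
$S$ and all $T$ exactly when no prime divides the elements of $S$ to
arbitrarily high powers. We also show that $\A_T$ computes the set of all
real algebraic numbers if and only if $T$ contains every positive
multiple of some positive integer.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The machines of Blum, Shub, and Smale \cite{BSS,BCSS} compute exactly
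with real numbers. A program may mention finitely many real parameters,
perform the field operations, and fork on the sign of the number in a
cell. An oracle machine may also fork on whether a tuple it has computed
belongs to its oracle. We write $A\red B$ if a machine with oracle $B$
computes the characteristic function of $A$, and $A\equiv_{BSS}B$ if each
set reduces to the other. This paper concerns reductions in which both
sets consist of algebraic numbers.

We keep the notation of \cite{CKM}. Thus $\A$ is the field of real
algebraic numbers, and for a set $S$ of positive integers, $\A_S$
consists of those $x\in\A$ whose degree over $\Q$ lies in $S$. The sets
$\A_{=d}$ and $\A_{\leq d}$ are special cases. A \emph{real number field}
is a subfield of $\R$ of finite degree over $\Q$; isomorphic subfields
are not identified. For a family $\F$ of real number fields we put
\[ \A_\F=\{x\in\A:\Q(x)\in\F\}. \]
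Every $\A_S$ has this form, and so does every subfield of $\A$. The
exponent of the prime $p$ in $d$ is denoted by $v_p(d)$.

Meer and Ziegler \cite{MZ} proved that $\A\nred\Q$, and asked whether the
sets $\A_{\leq d}$ form a strict hierarchy. Calvert, Kramer, and Miller
showed that they do \cite[Thm.\ 4.1]{CKM}, and that $\A_{=d}\red\A_{=e}$
precisely when $d$ divides $e$. Their most general negative result
\cite[Thm.\ 5.14]{CKM} says that $\A_S\red\A_T$ implies
\begin{equation}\tag{B}
\text{there is an $N$ such that each $d\in S$ has $nd\in T$ for some
$n\leq N$.}
\end{equation}
They obtained a reduction from (B) when $S-T$ is finite, and also when
$n$ can always be taken prime to $d$ \cite[Props.\ 5.13 and 5.11]{CKM}.
They left the general case open, and we know of no later progress on it.

\begin{Question}\label{q:converse}
Does (B) imply that $\A_S\red\A_T$?
\end{Question}

\begin{Question}\label{q:all}
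For exactly which pairs $S$, $T$ do we have $\A_S\red\A_T$?
\end{Question}

The answer to Question \ref{q:converse} is negative. Our main result,
Theorem \ref{thm:main}, answers Question \ref{q:all} for arbitrary
families of fields:
\begin{quote}
\emph{$\A_\F\red\A_\G$ if and only if there is a real number field $K$
such that every $E\in\F$ satisfies $kE\in\G$ for some subfield
$k\subseteq K$. This happens if and only if finitely many translates of
$\A_\G$ cover $\A_\F$.}
\end{quote}

Section \ref{sec:basic} contains the two lemmas behind our negative
results, and Section \ref{sec:factorial} illustrates them with a
counterexample to Question \ref{q:converse}. The main theorem is proved
in Section \ref{sec:general}. In Section \ref{sec:degrees} we restate it,
for the sets $\A_S$, in terms of indices of subgroups of a Galois group.
We then determine the $T$ for which $\A_T\equiv_{BSS}\A$, and the $S$ for
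which (B) is always sufficient. All of these results are unconditional.

Section \ref{sec:degrees} also gives a necessary condition which mentions
no fields at all, only finite permutation groups. We prove its
sufficiency in general only under the assumption that the inverse Galois
problem, with prescribed complex conjugation, has a positive solution.
Section \ref{sec:projective} shows that an unconditional proof would
itself have to realize certain groups of Lie type as Galois groups over
number fields of a restricted kind.

\section{Oracle Computations Near a Transcendental}
\label{sec:basic}

Our first lemma records what is gained by running a machine on a
transcendental input. The method is that of \cite{MZ} and
\cite[\S\S2--5]{CKM}.

\begin{lemma}
\label{lemma:local}
Let $A,B\subseteq\A$, with $A\red B$. Then there are a nonempty open
interval $I$ and a finite set $F$ of nonconstant rational functions in
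$\A(X)$, with no poles in $I$, such that every $x\in A\cap I$ has
$f(x)\in B$ for some $f\in F$.
\end{lemma}
\begin{proof}
Let $M$ be the reduction, let $Q$ be the field generated by its
parameters, and take $y\in\R$ transcendental over $Q$. On input $y$ the
machine halts with output $0$. Each number occurring in this run is
$f(y)$ for a unique $f\in Q(X)$. Let $F_0$ be the finite set of
nonconstant functions that occur. For $f\in F_0$, the number $f(y)$ is
transcendental, so it is nonzero and lies outside $B$. Choose an open
interval $I$ around $y$ containing no zero or pole of any $f\in F_0$.

We claim that if $f\in\R(X)$ has $f(x)\in\A$ for infinitely many
$x\in\A$, then $f\in\A(X)$. Write $f=g/h$ with $h$ monic, and let
$\lambda:\R\to\A$ be an $\A$-linear map with $\lambda(1)=1$. Applying
$\lambda$ to coefficients gives polynomials $g^\lambda$ and
$h^\lambda\neq 0$ over $\A$. When $x$ and $f(x)$ lie in $\A$, the
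equation $g(x)=f(x)h(x)$ yields $g^\lambda(x)=f(x)h^\lambda(x)$. Hence
$f=g^\lambda/h^\lambda$, as claimed.

Put $F=F_0\cap\A(X)$. By the claim, we may shrink $I$ around $y$ so that
$f(x)\notin\A$ whenever $x\in\A\cap I$ and $f\in F_0-F$. Suppose that
$x\in A\cap I$ has $f(x)\notin B$ for all $f\in F$. Then for every
$f\in F_0$, the numbers $f(x)$ and $f(y)$ have the same sign and both lie
outside $B$. Constant functions give the same values on both inputs, and
queries about tuples of length other than $1$ are always answered
negatively. By induction on stages, the run on $x$ follows the same path
as the run on $y$, with the same functions in the cells. It therefore
outputs $0$, contradicting $x\in A$.
\end{proof}

In \cite{CKM} the input $x$ is chosen to generate a field disjoint from
the parameters. We shall need to prescribe the field $\Q(x)$
arbitrarily. Given $f\in\A(X)$, write it in lowest terms with monic
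denominator, and let $k_f$ be the real number field generated by the
coefficients. An embedding $\sigma$ of $k_f$ into $\C$ gives a function
$f^\sigma$, again in this normal form. Consequently distinct embeddings
of $k_f$ give distinct functions.

\begin{lemma}
\label{lemma:generic}
Let $E$ be a real number field, $I$ a nonempty open interval, and $F$ a
finite set of nonconstant functions in $\A(X)$. Then there is an $x\in I$
such that $\Q(x)=E$ and $\Q(f(x))=k_fE$ for all $f\in F$.
\end{lemma}
\begin{proof}
Adding the function $X$ to $F$, we need only find $x\in E\cap I$ with
$\Q(f(x))=k_fE$ for all $f\in F$. Fix a basis $e_1,\ldots,e_d$ of $E$
over $\Q$. For $f\in F$ and an embedding $\sigma:k_fE\to\C$, set
\[ \ell_\sigma=\sum_i\sigma(e_i)Y_i,\qquad
R_{f,\sigma}=f^\sigma(\ell_\sigma)\in\C(Y_1,\ldots,Y_d). \]
Let $\sigma\neq\tau$ be two such embeddings. If they differ on $E$, then
$\ell_\sigma$ and $\ell_\tau$ are linearly independent, by Dedekind's
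lemma on characters. Since $f$ is nonconstant, it follows that
$R_{f,\sigma}\neq R_{f,\tau}$. If they agree on $E$, then they differ on
$k_f$. In this case $\ell_\sigma=\ell_\tau\neq0$ and
$f^\sigma\neq f^\tau$, so again $R_{f,\sigma}\neq R_{f,\tau}$.

The tuples $\vec t\in\R^d$ with $\sum t_ie_i\in I$ form a nonempty open
set, and no nonzero polynomial vanishes at all of its rational points.
So we may choose a rational $\vec t$ in this set at which the
denominator of each $f^\sigma(\ell_\sigma)$ is nonzero and the finitely
many differences $R_{f,\sigma}-R_{f,\tau}$ are all nonzero. Put
$x=\sum t_ie_i$. Then $\sigma(f(x))=R_{f,\sigma}(\vec t\,)$, so distinct
embeddings of $k_fE$ take distinct values on $f(x)$. Thus $f(x)$
generates $k_fE$.
\end{proof}

We also use the following standard fact. If the prime $q$ is unramified
in a number field $L$, then $X^e-q$ is irreducible over $L$, by
Eisenstein's criterion. So the real number $\sqrt[e]{q}$ has degree $e$
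over every subfield of $L$.

\section{Application to Factorial Degrees}
\label{sec:factorial}

Before treating the general case, we answer Question \ref{q:converse}.
The idea is that a machine can raise the degree of its input only by
using its parameters, and an input of highly divisible degree may already
generate every algebraic parameter that matters.

\begin{thm}
\label{thm:factorial}
Let $S=\{i!:i\geq2\}$, and let $T$ consist of all other positive
integers. Then $2d\in T$ for every $d\in S$, but $\A_S\nred\A_T$.
\end{thm}
\begin{proof}
The first statement holds because $i!<2\cdot i!<(i+1)!$. Suppose that
$\A_S\red\A_T$. Take $I$ and $F$ from Lemma \ref{lemma:local}, and let
$K$ be the compositum of the fields $k_f$ with $f\in F$. Some $d\in S$ is
divisible by $[K:\Q]$. Adjoining a real radical to $K$, we obtain a real
number field $E\supseteq K$ of degree $d$. Lemma \ref{lemma:generic}
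gives an $x\in I$ such that $x$ and all the numbers $f(x)$ generate $E$.
Then $x\in\A_S$, while no $f(x)$ lies in $\A_T$. This contradicts the
choice of $I$ and $F$.
\end{proof}

\section{Application to Number Fields in General}
\label{sec:general}

The reductions in \cite[Lemma 17]{MZ} and \cite[\S5]{CKM} work by adding
an algebraic number to the input, and ours will do the same. The usual
proof of the Theorem of the Primitive Element, which is used in
\cite[Prop.\ 5.12]{CKM}, bounds the number of attempts in terms of the
degree of the input. The standard device of averaging over conjugates
removes this dependence.

\begin{lemma}
\label{lemma:primitive}
Let $L$ be a finite Galois extension of $\Q$, let $\theta\in L$, and let
$x$ be any algebraic number. Then fewer than $[L:\Q]$ rational numbers
$j$ satisfy $\Q(x+j\theta)\neq\Q(x,\theta)$.
\end{lemma}
\begin{proof}
Let $u\in L$ be the mean of the conjugates of $x$ over $L$. If
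$\Q(x+j\theta)\neq\Q(x,\theta)$, then $\theta\notin\Q(x+j\theta)$, so some
automorphism $\sigma$ of $\overline{\Q}$ fixes $x+j\theta$ and moves
$\theta$. Since $\sigma(L)=L$, it fixes the minimal polynomial of
$x+j\theta$ over $L$. It therefore fixes the mean of the roots of that
polynomial, which is $u+j\theta$. This gives
\[ j=\frac{u-\sigma(u)}{\sigma(\theta)-\theta}, \]
so $j$ is determined by the restriction of $\sigma$ to $L$. That
restriction is a nontrivial element of $\Gal(L/\Q)$.
\end{proof}

\begin{thm}
\label{thm:main}
For any families $\F$ and $\G$ of real number fields, the following are
equivalent.
\begin{enumerate}[\upshape(a)]
\item $\A_\F\red\A_\G$.
\item There is a real number field $K$ such that every $E\in\F$ satisfies
$kE\in\G$ for some subfield $k\subseteq K$.
\item There are $\theta_1,\ldots,\theta_r\in\A$ such that every
$x\in\A_\F$ has $x+\theta_i\in\A_\G$ for some $i$.
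\end{enumerate}
When these hold, there is a reduction whose only queries on input $x$ are
$x+\theta_1,\ldots,x+\theta_r$.
\end{thm}
\begin{proof}
Assume (a). Take $I$ and $F$ from Lemma \ref{lemma:local}, and let $K$ be
the compositum of the fields $k_f$ with $f\in F$. Given $E\in\F$, choose
$x$ by Lemma \ref{lemma:generic}. Then $x\in\A_\F\cap I$, so
$f(x)\in\A_\G$ for some $f\in F$. This says that $k_fE\in\G$, proving
(b).

Assume (b), and let $L$ be the normal closure of $K$. Choose a generator
$\theta_k$ for each of the finitely many subfields $k$ of $K$. If
$x\in\A_\F$, then $\Q(x,\theta_k)\in\G$ for some $k$. By Lemma
\ref{lemma:primitive}, this field is generated by $x+j\theta_k$ for some
integer $j$ with $1\leq j\leq[L:\Q]$. So the numbers $j\theta_k$ satisfy
(c).

Finally, assume (c). By Sturm's theorem we can list effectively the
triples $(h_s,a_s,b_s)$, $s=1,2,\ldots$, in which $h_s\in\Q[X]$ is
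nonzero and has exactly one root $\alpha_s$ in the rational interval
$(a_s,b_s)$. Our machine has the parameters $\theta_i$, together with
$z=\sum_{\alpha_s\in\A_\F}4^{-s}$. On input $x$ it asks whether each
$x+\theta_i$ lies in $\A_\G$. If none does, it outputs $0$, which is
correct by (c). Otherwise $x$ is algebraic, so a search finds an $s$ with
$h_s(x)=0$ and $a_s<x<b_s$. The machine then outputs the $s$-th digit of
$z$ in base $4$.
\end{proof}

Since $[kE:\Q]$ is a multiple of $[E:\Q]$, by a factor of at most
$[K:\Q]$, the theorem contains both the strictness of the hierarchy
$\A_{\leq d}$ and the necessity of (B). It also shows that one subfield
of $\A$ reduces to another exactly when it is contained in it.

\section{Results on Sets of Degrees}
\label{sec:degrees}

For the sets $\A_S$, condition (b) of Theorem \ref{thm:main} can be read
off from a single finite group. Because our fields are real, we must keep
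track of complex conjugation.

\begin{defn}
A \emph{marked group} is a finite group $G$ together with an element $c$
satisfying $c^2=1$. A subgroup is \emph{marked} if it contains $c$. We
call $(G,c)$ \emph{realizable} if there are a Galois extension
$L\subseteq\C$ of $\Q$ and an isomorphism $G\cong\Gal(L/\Q)$ taking $c$
to complex conjugation.
\end{defn}

If $L$ realizes $(G,c)$, then the subfields of $L\cap\R$ are the fixed
fields $L^J$ of the marked subgroups $J$. For a real number field $E$,
let $H_E=\Gal(L/L\cap E)$. This subgroup is marked, and its index
$[L\cap E:\Q]$ divides $[E:\Q]$. Restriction identifies $\Gal(LE/E)$ with
$H_E$, and hence
\begin{equation}
\label{eq:degree}
[L^JE:\Q]=[E:\Q]\cdot[H_E:H_E\cap J].
\end{equation}

\begin{thm}
\label{thm:galois}
Let $S$ and $T$ be any sets of positive integers. Then $\A_S\red\A_T$ if
and only if some realizable marked group $(G,c)$ has the following
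property: for every $d\in S$ and every marked subgroup $H$ whose index
divides $d$, there is a marked subgroup $J\leq H$ with
$d\cdot[H:J]\in T$.
\end{thm}
\begin{proof}
Condition (b) of Theorem \ref{thm:main} persists when $K$ is enlarged, so
it suffices to consider fields $K=L\cap\R$ with $L/\Q$ Galois. Let $L$
realize $(G,c)$. As $J$ ranges over the marked subgroups of $G$, the
group $H_E\cap J$ ranges over those of $H_E$. By \eqref{eq:degree}, it
remains only to show that each marked $H$ of index dividing $d$ equals
$H_E$ for some real $E$ of degree $d$.

Put $e=d/[G:H]$ and $E=L^H(\sqrt[e]{q})$, with $q$ a prime unramified in
$L$. Then $E$ is real of degree $d$, and $H_E\leq H$. Moreover
$|H_E|=[LE:E]=e|G|/d=|H|$, so $H_E=H$.
\end{proof}

\begin{defn}
Let $\pi$ be a set of primes. A \emph{$\pi$-number} is a positive integer
whose prime factors all lie in $\pi$. A \emph{$\pi$-witness of degree
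$n$} is a marked group $(\Gamma,c)$, with $\Gamma\leq\Sym(n)$, such that
$c$ has a fixed point and every marked subgroup whose index is a
$\pi$-number is transitive. We write $\pi_N(d)$ for the set of primes $p$
such that $p^N$ divides $d$.
\end{defn}

Whether a $\pi$-witness of degree $n$ exists is a finite question, which
depends only on $n$ and the primes $p\leq n$ in $\pi$. Consider the
following strengthening of (B).
\begin{equation}\tag{W}
\parbox{0.8\textwidth}{There is an $N$ such that each $d\in S$ has
$nd\in T$ for some $n\leq N$ which is the degree of a
$\pi_N(d)$-witness.}
\end{equation}

\begin{thm}
\label{thm:witness}
If $\A_S\red\A_T$, then {\upshape(W)} holds. Conversely, suppose that
{\upshape(W)} holds with witnesses $(\Gamma,c)$ whose direct powers
$(\Gamma^r,(c,\ldots,c))$ are all realizable. Then $\A_S\red\A_T$.
\end{thm}
\begin{proof}
For the first statement, take $(G,c)$ from Theorem \ref{thm:galois} and
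put $N=|G|$. Given $d\in S$, let $H$ be minimal among the marked
subgroups whose index is a $\pi_N(d)$-number. Every prime has exponent at
most $N$ in $[G:H]$, so this index divides $d$. Hence $H$ has a marked
subgroup $J$ whose index $n\leq N$ satisfies $nd\in T$. Let $\Gamma$ be
the transitive group induced by $H$ on the cosets of $J$, marked by the
image of $c$, which fixes the coset $J$. By the minimality of $H$, no
proper marked subgroup of $\Gamma$ has index a $\pi_N(d)$-number. So
$\Gamma$ is a witness.

For the converse, put $r=N^2$. Only finitely many witnesses are involved,
since their degrees are at most $N$. For each of them choose a field
$L_\Gamma$ realizing the $r$-th power, and let $K$ be the compositum of
the fields $L_\Gamma\cap\R$.

Let $E$ be a real number field of degree $d\in S$, with $n$ and $\Gamma$
as in (W). Form $H_E\leq\Gamma^r$ using $L_\Gamma$, and let
$H_1,\ldots,H_r$ be its projections. These are marked subgroups of
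$\Gamma$. Since $H_E\leq\prod H_i$, the product $\prod_i[\Gamma:H_i]$
divides $d$. If $[\Gamma:H_i]$ is not a $\pi_N(d)$-number, then it is
divisible by a prime $p\leq N$ with $v_p(d)<N$. This can happen for at
most $N(N-1)<r$ values of $i$. Therefore some $H_i$ is transitive. Choose
a point fixed by $c$, and let $J$ consist of the elements of $\Gamma^r$
whose $i$-th coordinate fixes that point. Then $J$ is marked and
$[H_E:H_E\cap J]=n$. By \eqref{eq:degree}, the field $L_\Gamma^JE$ has
degree $nd\in T$, and Theorem \ref{thm:main} applies.
\end{proof}

Whether every marked group is realizable is the inverse Galois problem
with prescribed complex conjugation, as posed in \cite[\S2]{KM}. A
positive solution would make (W) equivalent to $\A_S\red\A_T$ for all $S$
and $T$. We do not assume this anywhere below. For the rest of this
section, symmetric groups are the only ones we need to realize.

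\begin{cor}
\label{cor:numerical}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $\A_S\red\A_T$, then there is an $N$ such that each $d\in S$ has
$nd\in T$ for some $n\leq N$ which either equals $1$ or is not a
$\pi_N(d)$-number.
\item Suppose there is an $N$ such that each $d\in S$ has $nd\in T$ for
some $n\leq N$ for which no $\binom nj$ with $0<j<n$ is a
$\pi_N(d)$-number. Then $\A_S\red\A_T$. The requirement on the binomial
coefficients is met whenever $n$ has no prime factor in $\pi_N(d)$.
\end{enumerate}
\end{cor}
\begin{proof}
In a witness of degree $n>1$, the stabilizer of a fixed point of $c$ is
an intransitive marked subgroup of index $n$. This proves (i).

An intransitive subgroup of $\Sym(n)$ has index divisible by some
$\binom nj$ with $0<j<n$. So in (ii) we may use the witnesses
$(\Sym(n),1)$. To realize the $r$-th power, take $r$ monic polynomials of
degree $n$ with independent indeterminate coefficients. Their product has
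Galois group $\Sym(n)^r$. By Hilbert's irreducibility theorem, the
rational specializations preserving this group are dense in $\R^{nr}$
\cite[Ch.\ 3]{Se}. One of them therefore has only real roots.

Finally, $n$ divides $j\binom nj$, so $\binom nj$ shares a prime factor
with $n$ when $0<j<n$.
\end{proof}

Part (ii) contains both of the sufficient conditions quoted in the
introduction. It also lets us identify the oracles $\A_T$ of greatest
strength.

\begin{cor}
\label{cor:complete}
$\A_T\equiv_{BSS}\A$ if and only if $T$ contains all positive multiples
of some positive integer.
\end{cor}
\begin{proof}
We always have $\A_T\red\A$, by Theorem \ref{thm:main} with $K=\Q$. If
$\A\red\A_T$, take $(G,c)$ from Theorem \ref{thm:galois}. The subgroup
$H=\langle c\rangle$ has no proper marked subgroup, so every positive
multiple of $|G|$ lies in $T$.

Conversely, suppose $T$ contains all positive multiples of $N$. Given
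$d$, let $n$ be the largest divisor of $N$ with no prime factor in
$\pi_N(d)$. Then $N/n$ divides $d$, so $nd\in T$. Now apply Corollary
\ref{cor:numerical}(ii).
\end{proof}

Next we find exactly when the answer to Question \ref{q:converse} is
positive.

\begin{thm}
\label{thm:converse}
For a set $S$ of positive integers, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item For every $T$, condition {\upshape(B)} implies $\A_S\red\A_T$.
\item For every prime $p$, the function $v_p$ is bounded on $S$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (b), and let $N$ be as in (B). Choose $N'\geq N$ larger than
$v_p(d)$ for all $p\leq N$ and all $d\in S$. Then no $n\leq N$ has a
prime factor in $\pi_{N'}(d)$, and Corollary \ref{cor:numerical}(ii)
gives the reduction.

Now suppose that $v_p$ is unbounded on $S$. We use Steinitz's
supernatural numbers, identifying each $d$ with the point $(v_q(d))_q$ of
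the compact metrizable space $\prod_q\{0,1,\ldots,\infty\}$. Let $C$ be
the closure of $S$. List the primes beginning with $p$, and maximize
their coordinates on $C$ one after another. This produces a decreasing
sequence of nonempty compact sets. Let $\delta$ lie in their
intersection. Then $\delta_p=\infty$, and no other point of $C$ is at
least $\delta$ in every coordinate.

Choose $d_1,d_2,\ldots\in S$ converging to $\delta$. These integers are
unbounded, so we may assume that $d_{i+1}>(p+i)d_i$. Set
\[ T=\bigl(S-\{d_i:i\geq1\}\bigr)\cup\{pd_i:i\geq1\}. \]
Then (B) holds with $N=p$, and no $d_i$ lies in $T$.

Suppose that $\A_S\red\A_T$. By Corollary \ref{cor:numerical}(i) and the
pigeonhole principle, there are $N$, $n$, and a prime $q$ dividing $n$,
such that $nd_i\in T$ and $v_q(d_i)<N$ for infinitely many $i$. Thus
$\delta_q<\infty$, and in particular $n\neq p$. For large $i$, the growth
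of the sequence prevents $nd_i$ from being any $pd_j$. Hence $nd_i\in S$
for infinitely many $i$. These integers converge to a point of $C$ which
is at least $\delta$ in every coordinate and is larger at $q$. This
contradicts the choice of $\delta$.
\end{proof}

A numerical criterion survives one step further, and covers, for example,
every set of prime powers.

\begin{cor}
\label{cor:oneprime}
Suppose that $\min(v_p,v_q)$ is bounded on $S$ for each pair of distinct
primes $p,q$. Then for every $T$, the condition in Corollary
\ref{cor:numerical}{\upshape(i)} is equivalent to $\A_S\red\A_T$.
\end{cor}
\begin{proof}
Let the condition hold with $N$. Choose $N'\geq N$ such that, for each
$d\in S$, the set $\pi=\pi_{N'}(d)$ contains at most one prime $\leq N$.
Let $n\leq N$ be the multiplier given for $d$. If $n>1$, then $n$ is not
a $\pi$-number, because $\pi\subseteq\pi_N(d)$. Suppose that $\binom nj$
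is a $\pi$-number, with $0<j<n$. Then it is a prime power. By Legendre's
formula, every prime power dividing $\binom nj$ is at most $n$. Since
$\binom nj\geq n$, we get $\binom nj=n$, a contradiction. So Corollary
\ref{cor:numerical}(ii) applies with $N'$.
\end{proof}

\section{Two Primes and Projective Spaces}
\label{sec:projective}

Once two primes may occur together to high powers, the answer depends on
the structure of particular finite groups. To isolate a single
multiplier, we use the sparse sets
\[ D_m=\{m^{i^2}:i\geq1\},\qquad nD_m=\{nd:d\in D_m\}, \]
where $m\geq2$. Let $\pi(m)$ be the set of prime factors of $m$.

\begin{lemma}
\label{lemma:test}
$\A_{D_m}\red\A_{nD_m}$ if and only if, in some realizable marked group,
every marked subgroup whose index is a $\pi(m)$-number has a marked
subgroup of index $n$.
\end{lemma}
\begin{proof}
Such a group satisfies Theorem \ref{thm:galois}. Conversely, let $G$
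satisfy that theorem, and take $d=m^{i^2}$ with $i$ large. Every
$\pi(m)$-number dividing $|G|$ then divides $d$. Moreover, an integer of
the form $nm^{j^2-i^2}$ can lie between $1$ and $|G|$ only if $j=i$. So
$d\cdot[H:J]\in nD_m$ forces $[H:J]=n$.
\end{proof}

For example, $\A_{D_{15}}\nred\A_{6D_{15}}$. Otherwise, take a minimal
marked subgroup whose index is a $\{3,5\}$-number. It would act
transitively on six points, and a Sylow $2$-subgroup of its image,
containing the image of $c$, would contradict minimality. So the
hypothesis of Corollary \ref{cor:oneprime} cannot be dropped.

On the other hand, $\A_{D_{10}}\red\A_{6D_{10}}$, even though
$\binom63=20$. To see this, let $\eta=2\cos(2\pi/7)$, and let $E$ be real
of degree prime to $3$. Then $\eta$ has degree $3$ over $E$ and has a
negative conjugate over $E$, so it is not a square in $E(\eta)$. Thus
$[E(\sqrt\eta):E]=6$, and Theorem \ref{thm:main} applies.

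We now treat an infinite family. Suppose that the prime $p$ equals
$(\ell^e-1)/(\ell-1)$, with $\ell$ a prime power and $e\geq3$. Then the
projective space of $\mathbb{F}_\ell^e$ has $p$ points and $p$
hyperplanes. A \emph{duality group} for $p$ is a group of collineations
and correlations of such a space which contains $\PSL_e(\ell)$ and at
least one correlation. We regard it as a permutation group on the $2p$
points and hyperplanes. We need two consequences of the classification of
finite simple groups, for $p$ prime.
\begin{itemize}
\item If $p\neq5$, every primitive group of degree $2p$ is doubly
transitive \cite{LS}.
\item If $p\neq11$ and a group has two inequivalent faithful transitive
actions of degree $p$, then it is a group of collineations of such a
space, containing $\PSL_e(\ell)$, and the actions are those on points and
hyperplanes \cite{Fe,Gu}.
\end{itemize}
For the role of these groups in the related problem of degrees of
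composita, see \cite{Vi}. Below, the Galois group of a finite extension
means that of its normal closure, acting on the embeddings of the
extension.

\begin{thm}
\label{thm:projective}
Let $p\geq7$ be a prime other than $11$, and let $m=p(2p-1)$.
\begin{enumerate}[\upshape(i)]
\item Every duality group for $p$, with $c=1$, is a $\pi(m)$-witness. If
one of these groups is the Galois group of a real number field of degree
$2p$, then $\A_{D_m}\red\A_{2pD_m}$.
\item If $\A_{D_m}\red\A_{2pD_m}$, then there are real number fields
$\Q=E_0\subset\cdots\subset E_s\subset E$, with $s\geq0$, such that each
$[E_{i+1}:E_i]$ lies in $\{p,p^2,m\}$, $[E:E_s]=2p$, and the Galois group
of $E/E_s$ is a duality group for $p$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), by Lemma \ref{lemma:test}, it suffices to show that in a duality
group $\Gamma$, every subgroup $H$ whose index is a $\pi(m)$-number is
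transitive. Such an index is prime to $p-1=\ell+\cdots+\ell^{e-1}$, and
hence to $2\ell$. So $H$ contains a correlation $h$. Its subgroup $H_0$
of collineations has index $[\Gamma:H]$ in the corresponding subgroup
$\Gamma_0$ of $\Gamma$. Since $\PSL_e(\ell)$ is normal in $\Gamma$, the
group $H_0$ contains one of its Sylow subgroups for the defining
characteristic. This is the unitriangular group $U$ of a complete flag
$V_1\subset\cdots\subset V_e$, and the $V_j$ are the only nonzero
$U$-invariant subspaces.

The $H_0$-orbit of the point $V_1$ therefore spans some $V_j$. Suppose
that $j=e$. Since $U$ contains all transvections with center $V_1$, the
group $H_0$ contains all transvections centered at the points of some
basis. These generate $\PSL_e(\ell)$, so $H$ is transitive.

Suppose instead that $j<e$. Then $h(V_j)$ is an $H_0$-invariant subspace
of dimension $e-j$, so it equals $V_{e-j}$. As $p$ is prime, $e$ is
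prime, and hence odd. So $H_0$ fixes a flag of dimensions $(a,e-a)$ with
$0<a<e/2$. The group $\Gamma_0$ is transitive on such flags, so
$[\Gamma:H]$ is divisible by their number,
\[ \frac{\prod_{i=1}^{e}(\ell^i-1)}
{\prod_{i=1}^{a}(\ell^i-1)^2\,\prod_{i=1}^{e-2a}(\ell^i-1)}. \]
This is a polynomial in $\ell$, and it is divisible by the cyclotomic
polynomial $\Phi_{e-1}$, because $a$ and $e-2a$ are less than $e-1$. But
$\Phi_{e-1}(\ell)>1$ divides $p-1$, a contradiction.

For (ii), take $(G,c)$ from Lemma \ref{lemma:test}, realized by $L$.
Choose a longest chain $G=G_0>\cdots>G_s$ of marked subgroups with
successive indices in $\{p,p^2,m\}$. Then $G_s$ has a marked subgroup $J$
of index $2p$. Put $E_i=L^{G_i}$ and $E=L^J$, and let $\Gamma$ be the
group induced by $G_s$ on the cosets of $J$. No orbit of $\Gamma$ on
unordered pairs has size $p$, $p^2$, or $m$. Indeed, these sizes are odd,
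so $c$ would fix a pair in such an orbit, and the stabilizer of that pair
would extend the chain.

Since $m=\binom{2p}{2}$, the group $\Gamma$ is not doubly transitive, and
so it is imprimitive. Blocks of size $2$ would form an orbit of $p$
pairs. Hence there are two blocks $B,B'$ of size $p$, preserved by a
subgroup $\Gamma_0$ of index $2$. This subgroup is not transitive on
$B\times B'$, since otherwise there would be an orbit of $p^2$ pairs. The
kernel of its action on either block is normal, so it acts trivially or
transitively on the other block. The latter would make $\Gamma_0$
transitive on $B\times B'$. So both actions are faithful.

The orbits of $\Gamma_0$ of size $p$ on $B\times B'$ correspond to the
points of $B'$ fixed by the stabilizer of a given point of $B$. If the
two actions were equivalent, these points would form a block for
$\Gamma_0$, and so their number would be $1$ or $p$. This number being
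odd, $\Gamma/\Gamma_0$ would preserve one of the orbits, viewed as a set
of $p$ unordered pairs. So the actions are inequivalent, and $B$ and $B'$
are the points and hyperplanes of a projective space as above. The two
orbits of $\Gamma_0$ on $B\times B'$ are the incident pairs and the
nonincident pairs. Their sizes differ, since $p^2$ is odd. Thus $\Gamma$
preserves incidence, and it is a duality group.
\end{proof}

For $p=7$, the duality group of the Fano plane is isomorphic to
$\PGL_2(7)$. It has a totally real realization over $\Q$
\cite[\S4.1, group $8T_{43}$]{KM}. For $p=17$ there is no duality group.
Therefore
\[ \A_{D_{91}}\red\A_{14D_{91}},\qquad\text{whereas}\qquad
\A_{D_{561}}\nred\A_{34D_{561}}. \]

By part (i), condition (W) holds for the pair $D_m$, $2pD_m$ whenever $p$
has a duality group. A proof that (W) is always sufficient would thus
produce the Galois extensions in part (ii) for all such $p$. We do not
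know how to construct these, and the unconditional sufficiency of (W)
remains open. The criteria of Theorems \ref{thm:main} and
\ref{thm:galois} do not depend on it.

\end{document}
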